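# Pitman's transformation and time reversal of Bessel bridges in every dimension δ > 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hariya showed that a transformation built from Pitman's exchanges the endpoints of a three-dimensional Bessel bridge, preserves its Pitman transform, and produces the law of the time-reversed bridge. We prove this theorem in every real dimension $\delta>1$. Pitman's transformation is replaced by the solution map of an explicit singular differential equation, and is inverted by solving the same equation backwards. For $\delta=3$ the maps are exactly Hariya's. We also extend to all $\delta>1$ his recent theorem on changing the starting point of a Bessel process. On the half-line, the new transform is invertible if and only if $\delta\le 2$.

## 1. Known results

Fix $t>0$ and write $\phi^\circ_s=\phi_{t-s}$. Put
$$\mathcal Q\phi(s)=\phi_s+\phi_0-2\min_{[0,s]}\phi,\qquad \mathcal N\phi(s)=\phi_s+|\phi_t-\phi_0+e_s|-|e_s|,\tag{1}$$
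where $e_s=\min_{[0,s]}\phi-\min_{[s,t]}\phi$. The main theorem of Hariya [H1] states that a three-dimensional Bessel bridge $\rho$ with arbitrary endpoints satisfies
$$(\mathcal N(\rho^\circ),\mathcal Q(\rho^\circ),\rho^\circ)\overset{d}{=}(\rho,\mathcal Q\rho,\mathcal N\rho).\tag{2}$$

The strongest continuation I know is [H2], from October 2026. For three-dimensional Bessel processes $R^a$ started at $a>0$, it proves $\mathcal QR^a\overset d=R^0$ and constructs maps $T_c$, $c>0$, with
$$(R^a,T_cR^a,\mathcal QR^a)\overset d=(T_aR^c,R^c,\mathcal QR^c).\tag{3}$$
Conditional identities are also known between bridges whose endpoints have the same sum [H1, Theorem 3.1], and between bridges with the same starting point [H2, §3].

These results rest on Pitman's $2M-X$ theorem [P] and are confined to dimension three. General couplings of intertwined diffusions are constructed in [BPS], but they use an additional independent noise and so do not give path transformations. To my knowledge, Theorems A–C below are new for every $\delta\ne3$.

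## 2. New results

Fix $\delta>1$ and set
$$\gamma=\frac{\delta-1}2>0,\qquad g=\gamma-1=\frac{\delta-3}2,\qquad m(dx)=x^{\delta-1}dx .$$
Let $P_a$ be the law of the $\delta$-dimensional Bessel process
$$X_s=a+B_s+\gamma\int_0^s\frac{du}{X_u}.$$
Its transition density $h_s(x,y)$ with respect to $m$ is symmetric, smooth and positive on $[0,\infty)^2$. Let $P_{a,b}$ be the law of the bridge from $a$ to $b$ on $[0,t]$.

Let $\Theta$ have density proportional to $(1-\theta^2)^g$ on $(-1,1)$. Kingman's convolution kernel $K(a,y;\cdot)$ [Ki] is the law of $\sqrt{a^2+y^2-2ay\Theta}$. For $a,y>0$ its density with respect to $m$ is
$$k(a,y,x)=c_\delta\,\frac{\big[((x+y)^2-a^2)(a^2-(x-y)^2)\big]^g}{(axy)^{\delta-2}}\,\mathbf 1_{\{|a-y|<x<a+y\}}.$$
This function is symmetric in its three arguments.

### The equation

For $a>0$ let $S=\{(x,y):|x-y|\le a\le x+y\}$. On $S$ use the nonnegative coordinates
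$$p=\frac{x+y-a}2,\qquad q=\frac{a+y-x}2,\qquad r=\frac{a+x-y}2 .$$
Thus $x=p+r$, $y=p+q$ and $a=q+r$. Away from the two *corners* $(a,0)$ and $(0,a)$, define
$$w=\frac{(2p+a)\,qr}{(p+a)\,xy}=1+p\Big(\frac1{p+a}-\frac1x-\frac1y\Big).\tag{4}$$
Set $w=0$ at the corners. Since $x\le p+a$, we have $0\le w\le1$.

Let $X$ be a nonnegative continuous semimartingale. A *solution driven by $X$* is a continuous adapted process $Y$ such that $(X,Y)$ stays in $S$ and
$$p_s^2=p_0^2+2\int_0^sp_u\,dX_u+\int_0^s(1+gw_u)\,du.\tag{E}$$
Here $p,q,r,w$ are evaluated at $(X,Y)$. For a Bessel process or bridge $X$, equation (E) reads as follows while $X+Y>a$:
$$\frac{d}{ds}(Y-X)=\frac{\delta-3}{2}\Big(\frac1X+\frac1Y\Big)\frac{a^2-(X-Y)^2}{(X+Y)^2-a^2}.$$

A solution is *proper* if no excursion of $p$ away from $0$ begins at a zero of $X$. This is automatic if $X$ does not vanish, so it matters only for $\delta<2$.

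**Theorem A (Pitman transform in dimension $\delta$).** Let $a>0$ and $X\sim P_a$. Equation (E) has a pathwise unique proper solution with $Y_0=0$, and it is an adapted functional $Y=\mathcal Q_\delta X$ of $X$. Moreover $Y\sim P_0$, and the law of $X_s$ given $(Y_u)_{u\le s}$ is $K(a,Y_s;\cdot)$.

Under every $P_{a,b}$, the same functional gives the unique proper solution from $0$ on $[0,t)$, and this solution extends continuously to $t$.

For paths starting at $0$, let $\mathcal Q_\delta$ be the identity. Define
$$M_{a,b}=\int P_{0,y}\,\frac{h_t(0,y)}{h_t(a,b)}\,K(a,b;dy).$$

**Theorem B (main theorem).** There is a Borel map $(a,b,\psi)\mapsto G_{a,b}\psi$ such that the following hold for all $a,b\ge0$ and $\rho\sim P_{a,b}$.

1. We have $\mathcal Q_\delta\rho\sim M_{a,b}$ and $\rho=G_{a,b}\mathcal Q_\delta\rho$ a.s. If $a>0$ and $\psi\sim M_{a,b}$, then $(G_{a,b}\psi)^\circ$ is the unique proper solution of (E), with parameter $a$, that is driven by $\psi^\circ$ and starts at $b$.

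2. Put $\mathcal N_\delta\phi=G_{\phi_t,\phi_0}\mathcal Q_\delta\phi$. Then
$$\boxed{(\mathcal N_\delta(\rho^\circ),\mathcal Q_\delta(\rho^\circ),\rho^\circ)\overset d=(\rho,\mathcal Q_\delta\rho,\mathcal N_\delta\rho).}$$
Also $\mathcal N_\delta\mathcal N_\delta\rho=\rho$ and $\mathcal Q_\delta\mathcal N_\delta\rho=\mathcal Q_\delta\rho$ a.s.

3. Write $Y=\mathcal Q_\delta\rho$. For all $a,b,c,d>0$ and measurable $F\ge0$,
$$h_t(a,b)\,E_{a,b}\big[k(c,d,Y_t)F(\rho,Y,G_{c,d}Y)\big]=h_t(c,d)\,E_{c,d}\big[k(a,b,Y_t)F(G_{a,b}Y,Y,\rho)\big].$$

4. For $\delta=3$, the maps $\mathcal Q_\delta$ and $\mathcal N_\delta$ agree a.s. with (1).

**Theorem C (the half-line).** Let $a>0$, $X\sim P_a$ and $Y=\mathcal Q_\delta X$.

1. If $\delta>2$, then $U=\lim_{s\to\infty}(a+Y_s-X_s)/(2a)$ exists, has law $\mathrm{Beta}(\gamma,\gamma)$, and is independent of $Y$. There is a Borel map $\Gamma_a$ with $X=\Gamma_a(Y,U)$ a.s.
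2. If $1<\delta\le2$, there is a Borel map $\Gamma_a$ with $X=\Gamma_a(Y)$ a.s.

Consequently (3) holds in every dimension $\delta>1$, with $\mathcal Q_\delta$ in place of $\mathcal Q$, and with $T_cX=\Gamma_c(Y,U)$ or $T_cX=\Gamma_c(Y)$ respectively.

Recovering a path from its Pitman transform and its endpoint is the strategy of [H1]. The conditional law in Theorem A is an intertwining in the sense of Rogers and Pitman [RP]. The new ingredients are equation (E), its well-posedness, and its symmetry under time reversal.

## 3. Pathwise properties and uniqueness

In this section $X$ is a Bessel process with respect to the given filtration, and $X_0>0$ may be random. We use standard stochastic calculus from [RY].

Both lemmas are local in time, so they also hold on $[0,t)$ when $X$ is a Bessel bridge to $b$ in the filtration. Indeed, for $T<t$ the positive density $h_t(X_0,b)/h_{t-T}(X_T,b)$ turns such a bridge into a Bessel process on $[0,T]$.

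**Lemma 1.** Every solution has the following properties almost surely.

(a) The set $\{p=0\}$ has Lebesgue measure zero. On $\{p>0\}$, $q$ is $C^1$ and $\dot q=gw/(2p)$.

(b) If $g\ge0$, then $q$ is nondecreasing. If $g\le0$, then $q_s\le\max\{q_0,\,a-\min_{[0,s]}X\}$.

(c) Let $g<0$. If $q$ is not identically zero on an excursion interval of $p$, then $q>0$ at the right endpoint of that interval, provided this endpoint is finite.

*Proof.* (a) Put $Z=p^2$. Since $d\langle Z\rangle=4Z\,ds$, the occupation formula gives $\int_0^\infty L^z_s(Z)\,dz/z\le4s$. Right continuity of local time then gives $L^0(Z)=0$. By Tanaka's formula,
$$0=\int\mathbf 1_{\{Z=0\}}dZ=\int\mathbf 1_{\{p=0\}}(1+gw)\,ds .$$
As $1+gw\ge\min(1,\gamma)>0$, the first claim follows. The second follows from Itô's formula for $\sqrt Z$, because $q=p-X+a$.

(b) Let $g\ge0$. The process $\sqrt{Z+\varepsilon}-\int p(Z+\varepsilon)^{-1/2}dX$ has derivative
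$$\frac{1+gw}{2(Z+\varepsilon)^{1/2}}-\frac{Z}{2(Z+\varepsilon)^{3/2}}\ge0 .$$
Letting $\varepsilon\downarrow0$ and using (a), we find that $p-X$ is nondecreasing.

If $g\le0$, then $q$ is nonincreasing on each excursion of $p$, and $q=a-X$ at the zeros of $p$. This gives the bound.

(c) Within an excursion, $\dot q$ is $q$ times a locally bounded function. So $q$ is either identically zero or everywhere positive there. It therefore suffices to fix a rational $u$, work on $\{p_uq_u>0\}$, and consider the first zero $\tau$ of $p$ after $u$.

On $[u,\tau)$ put $\theta_s=\int_u^sp^{-2}dv$ and $J_s=\int_u^sp^{-1}dB$, so that $\langle J\rangle=\theta$. Then
$$d\log p=dJ+\Big(\frac{\gamma p}X+\frac{gw}2-\frac12\Big)d\theta,\qquad d\log q=\frac g2\,\frac{wp}q\,d\theta .$$
By (4),
$$0\le wp/q\le(1+p/a)\min(1,p/q).$$
Since $g<0$, it follows that
$$d\log(q/p)\ge-dJ+\Big[\frac12+\frac g2\Big(1+\frac pa\Big)-\frac{\gamma p}X\Big]d\theta .$$

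Suppose $\tau<\infty$ and $q_\tau=0$. Then $X_\tau=a$, and the bracket tends to $\gamma/2>0$. If $\theta_{\tau-}=\infty$, then $J=o(\theta)$, so $p/q\le e^{-\gamma\theta/4}$ near $\tau$. Thus $\int_u^\tau\min(1,p/q)\,d\theta<\infty$, whether or not $\theta_{\tau-}$ is finite. Hence $\log q$ has a finite limit at $\tau$, a contradiction. ∎

**Lemma 2.** Almost surely, two proper solutions $Y,\tilde Y$ driven by $X$ that agree at some time agree at all later times.

*Proof.* **Step 1: away from the corners.** We use the local-time form of the Yamada–Watanabe argument, due to Le Gall [RY, §IX.3]. By (4), away from the corners,
$$dZ=2p\,(dB+\beta\,ds)+\gamma\,ds,\qquad \beta=\frac\gamma X+\frac g2\Big(\frac1{p+a}-\frac1X-\frac1{2p+a-X}\Big).$$
Fix a rational $u\ge0$ and an integer $n$. Let $\sigma_0$ be the first time at or after $u$ at which $p=\tilde p$. Let $\sigma_1$ be the first time at or after $\sigma_0$ at which $\min(X,Y,\tilde Y)\le1/n$ or $X\ge n$.

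Between these times $\beta$ is bounded and $|\beta-\tilde\beta|\le C|p-\tilde p|$. The difference $\Delta=Z-\tilde Z$ satisfies
$$d\Delta=2(p-\tilde p)(dB+\beta\,ds)+2\tilde p(\beta-\tilde\beta)\,ds .$$
On any bounded time interval, Girsanov's theorem makes the first term a martingale differential under an equivalent measure. The second term is bounded in absolute value by $2C|\Delta|\,ds$. Since $(p-\tilde p)^2\le|\Delta|$, we get $L^0(\Delta)=0$ as in Lemma 1(a). Tanaka's formula and Gronwall's lemma now give $\Delta=0$ on $[\sigma_0,\sigma_1]$.

Suppose the lemma fails. After exchanging the solutions if necessary, there is an interval $(\sigma,\tau)$ on which $\tilde p>p$, with $p_\sigma=\tilde p_\sigma$. Since Step 1 holds for all $u$ and $n$, the common position at time $\sigma$ is a corner. An excursion of $\tilde p$ therefore begins at $\sigma$, and properness gives $X_\sigma>0$. So the corner is $(a,0)$, and $q_\sigma=\tilde q_\sigma=0$.

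**Step 2: $g\le0$.** Here $\tilde q$ is nonincreasing on $(\sigma,\tau)$, so it vanishes there. This contradicts $\tilde q-q=\tilde p-p>0$.

**Step 3: $g>0$.** By monotonicity $q=0$ on $[0,\sigma]$, so $X\ge a$ there. The process $X$ goes below $a$ immediately after first hitting it. Hence $\sigma$ is that hitting time. By the strong Markov property we may assume $\sigma=0$ and that both pairs start at $(a,0)$.

Let $A$ be the event that $\tilde p>p$ on some interval $(0,\varepsilon)$. Put
$$\ell_s=a-\min_{[0,s]}X,\qquad V_s=\max_{[0,s]}\tilde Y .$$
Since $q$ is nondecreasing and $q\ge a-X$, we have $q_s\ge\ell_s>0$ for $s>0$.

As $s\downarrow0$, $\ell_s/\sqrt s$ converges in law to the modulus of a standard Gaussian. The drift $2\gamma\tilde p/X+1+g\tilde w$ of $\tilde Z$ is at most $3\gamma$, so $P(\max_{[0,s]}\tilde Z\ge Cs)\le3\gamma/C$. Also $\tilde Y\le2\tilde p+\ell$. Consequently
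$$V_s/\ell_s\quad\text{and}\quad V_{2s}^3/(s\ell_s)\quad\text{are tight as }s\downarrow0.\tag{5}$$

On $A$, for small times, let $D=\log(\tilde q/\tilde r)-\log(q/r)>0$. The function $\log(q/r)$ is nondecreasing, with almost everywhere derivative
$$\frac{ga}{2XY}\Big(\frac1p+\frac1{p+a}\Big).$$
The function $\log(\tilde q/\tilde r)$ is $C^1$, with the corresponding derivative. Since $Y<\tilde Y$ and $p<\tilde p\le\tilde Y$, for small $0<u<v$ we obtain
$$D_u-D_v\ge\int_u^v\frac{ga}{2X}\,\frac{\tilde q-q}{\tilde Y^3}\,ds.\tag{6}$$
Thus $D_{0+}\in(0,\infty]$ exists. It is finite a.s. on $A$, by (5) and the bound $D_s\le\log(V_s/\ell_s)+o(1)$.

It follows that $\tilde q/q\to e^{D_{0+}}>1$, and (6) gives $\int_{0+}\ell\,\tilde Y^{-3}ds<\infty$. Integrating over $[s,2s]$ shows that $s\ell_s/V_{2s}^3\to0$ a.s. on $A$. By (5), $P(A)=0$. ∎

## 4. Existence

Let $j(z)$ be the multiple of $z^{1-\delta/2}J_{\delta/2-1}(z)$ with $j(0)=1$, where $J_\nu$ is the Bessel function. Gegenbauer's product formula and Weber's integral [W, §§11.41, 13.31] state that
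$$\int K(a,y;dx)\,j(\lambda x)=j(\lambda a)j(\lambda y),\qquad h_s(x,b)=c'_\delta\int j(\lambda x)j(\lambda b)e^{-\lambda^2s/2}m(d\lambda).$$
Hence
$$\int K(a,y;dx)\,h_s(x,b)\quad\text{is symmetric in }(a,y,b).\tag{7}$$
In particular $M_{a,b}$ is a probability measure.

Fix $a>0$ and define measures on $S$ by
$$\pi=m(dy)K(a,y;dx),\qquad \mu_s^{y_0}=h_s(y_0,y)\,\pi,\qquad \mu_0^{y_0}=\delta_{y_0}(dy)K(a,y;dx).$$
The curve $s\mapsto\mu_s^{y_0}$ is weakly continuous. By (7) and the symmetry of $k$, its $x$-marginals are those of a Bessel process with initial law $K(a,y_0;\cdot)$.

We use Trevisan's superposition principle [T, Theorem 2.5]:

> Suppose a weakly continuous curve of probability measures on $\mathbb R^d$, indexed by $[0,T]$, solves the Fokker–Planck equation of a diffusion operator with Borel coefficients. Suppose the drift and covariance are integrable against the curve in space and time. Then the curve is the family of marginals of a continuous solution of the martingale problem.

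**Proposition 3.** There is a law $\mathbf P$ of a continuous process $(X,Y)$ started at $(a,0)$ with the following properties. The process $X$ is Bessel in the joint filtration, $Y$ solves (E), and $(X_s,Y_s)\sim\mu_s^0$. Moreover, for $0<u<s$,
$$\mathbf P\big(Y_u\in dy\mid (X_v,Y_v)_{v\ge s}\big)=\frac{h_u(0,y)h_{s-u}(y,Y_s)}{h_s(0,Y_s)}\,m(dy).\tag{R}$$
In particular $Y\sim P_0$, and the law of $X_s$ given $(Y_u)_{u\le s}$ is $K(a,Y_s;\cdot)$.

*Proof.* **Step 1: the Fokker–Planck equation.** The coordinates $(x,z)$, with $z=p^2$, identify $S$ with a closed subset of $\mathbb R^2$. The required generator is
$$Lf=\tfrac12(f_{xx}+4pf_{xz}+4zf_{zz})+\frac\gamma xf_x+\Big(\frac{2\gamma p}x+1+gw\Big)f_z .$$
Set its coefficients to zero off $S$ and at $x=0$. In the interior of $S$, in the coordinates $(p,q)$,
$$L=\tfrac12\partial_p^2+\frac\gamma x\partial_p+\frac{gw}{2p}(\partial_p+\partial_q).$$

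Put $\Pi=p(p+a)$ and $\Sigma=qr$, so that $xy=\Pi+\Sigma$. Up to a constant, $\pi$ has density $\varpi=(\Pi\Sigma)^gxy$ with respect to $dp\,dq$. Let $\Psi=\frac12\Pi^g\Sigma^\gamma$. Then $\frac12\varpi=\Psi+\frac12\Pi^\gamma\Sigma^g$, and differentiation gives
$$\Psi_p=\frac{gw}{2p}\varpi,\qquad \Psi_q=\frac\gamma2\Big(\frac1y-\frac1x\Big)\varpi,\qquad \tfrac12\varpi_p=\Psi_p+\frac\gamma2\Big(\frac1x+\frac1y\Big)\varpi .$$

Take $f=f(x,z)\in C_c^\infty(\mathbb R^2)$ and $\varphi(y)=h_s(y_0,y)$. Write $\mathcal A\varphi=\frac12\varphi''+\frac\gamma y\varphi'$. The identities above give
$$\varpi Lf=\tfrac12(\varpi f_p)_p+\Psi_pf_q-\Psi_qf_p,\qquad \varpi\mathcal A\varphi=\tfrac12(\varpi\varphi_p)_p-\Psi_p\varphi_q+\Psi_q\varphi_p .$$
Therefore
$$\varpi(\varphi Lf-f\mathcal A\varphi)=\partial_p\Big[\tfrac12\varpi(\varphi f_p-f\varphi')+\Psi(f\varphi)_q\Big]-\partial_q\big[\Psi(f\varphi)_p\big].\tag{8}$$

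The left side is integrable, because $g>-1$ and $|Lf|\le C(1+1/x)$. For $p>0$, the last bracket vanishes at $q=0$ and $q=a$. Since $f_p+f_q=2pf_z$, the first bracket equals
$$2p\Psi\varphi f_z+\tfrac12\Pi^\gamma\Sigma^g(\varphi f_p-f\varphi')=O(p^\gamma\Sigma^g).$$
Integrate (8) over $\{p>\varepsilon,\ 0<q<a\}$ and let $\varepsilon\downarrow0$. This gives $\int\varphi Lf\,d\pi=\int f\mathcal A\varphi\,d\pi$. As $\partial_sh_s=\mathcal Ah_s$, we conclude that
$$\frac d{ds}\int f\,d\mu_s^{y_0}=\int Lf\,d\mu_s^{y_0}.$$

**Step 2: concatenation.** This step is in the spirit of Kurtz's Markov mapping theorem [Ku]. Let $\eta=2^{-n}$ and $\lambda=\frac12(\delta_0+h_1(0,\cdot)\,m)$. Apply the superposition principle to $\lambda(dy_0)\mu_s^{y_0}$, $0\le s\le\eta$, with $y_0$ as a frozen third coordinate. The integrability condition holds because $p\le x$, the $x$-marginals are Bessel marginals with finite second moments, and a Bessel process satisfies $\gamma E\int_0^\eta ds/X_s=EX_\eta-EX_0$.

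We obtain an $S$-valued solution of the martingale problem for $L$ on $[0,\eta]$. It has $Y_0\sim\lambda$, and the law of $(X_s,Y_s)$ given $Y_0$ is $\mu_s^{Y_0}$. Disintegrate this solution with respect to $(X_0,Y_0)$. Starting from $(a,0)$, concatenate the resulting kernels over successive intervals of length $\eta$.

By induction on $i$, the following hold.

- The law of $Y_{i\eta}$ is absolutely continuous with respect to $\lambda$.
- Given $Y_0,Y_\eta,\dots,Y_{i\eta}$, the variable $X_{i\eta}$ has law $K(a,Y_{i\eta};\cdot)$.
- Given the same variables, $(X,Y)_{i\eta+s}$ has law $\mu_s^{Y_{i\eta}}$ for $0\le s\le\eta$.

So the concatenation solves the martingale problem and has marginals $\mu_s^0$. The sequence $(Y_{i\eta})$ is a Markov chain with the Bessel transition kernel. After a grid time, the evolution depends only on the current pair. Together with the second item, this gives (R) for grid times $u,s$.

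In any solution of the martingale problem with these marginals, $B=X-a-\gamma\int ds/X$ is a Brownian motion and $X$ spends no time at $0$. Hence $X^2$ solves the squared Bessel equation. The brackets identify the martingale part of $Z$ as $2\int p\,dB$, so (E) holds.

**Step 3: the limit.** The law of $X$ does not depend on $n$, we have $p\le X$, and the drift of $Z$ is bounded. Kolmogorov's criterion gives tightness. Let $\mathbf P$ be a subsequential limit.

The marginals are $\mu_s^0$ for every $n$. On bounded time intervals, $Lf$ can be approximated in $L^1(\mu^0_s\,ds)$ by bounded continuous functions. Hence $\mathbf P$ solves the martingale problem.

The right side of (R) is weakly continuous in $(u,s,Y_s)$. Thus (R) passes to the limit for dyadic $u,s$, and extends to all $u<s$ by continuity of paths.

Finally, (R) says that, given $(X_s,Y_s)$, the path $(Y_u)_{u\le s}$ is a Bessel bridge from $0$ to $Y_s$. Together with $(X_s,Y_s)\sim\mu_s^0$, this gives the last assertion. ∎

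## 5. Bridges and time reversal

For $b\ge0$, let $\mathbf P^b$ be the law on $C([0,t);S)$ whose restriction to $[0,s]$, for each $s<t$, has density $h_{t-s}(X_s,b)/h_t(a,b)$ with respect to $\mathbf P$. Under $\mathbf P^b$, the process $X\sim P_{a,b}$ is a bridge in the joint filtration and $Y$ solves (E).

**Proposition 4.** Under $\mathbf P^b$ the following hold.

(a) $Y$ extends continuously to $t$ and has law $M_{a,b}$. In particular $Y_t>0$ a.s.

(b) In the filtration of $(Y^\circ,X^\circ)$, the process $Y^\circ$ is a Bessel bridge to $0$, and $X^\circ$ is a solution of (E) driven by $Y^\circ$.

(c) Both solutions, $Y$ and $X^\circ$, are proper on $[0,t)$.

Statements (b) and (c) also hold under $\mathbf P$, for every $t$.

*Proof.* (a) By Proposition 3 and (7), the density of $(Y_u)_{u\le s}$ with respect to $P_0$ is
$$\int K(a,Y_s;dx)\frac{h_{t-s}(x,b)}{h_t(a,b)}=\int K(a,b;dy)\frac{h_{t-s}(Y_s,y)}{h_t(a,b)} .$$
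This is the density of $M_{a,b}$ on $[0,s]$. Also $K(a,b;\{0\})=0$, since $a>0$.

(b) For $s<T<t$, the density of $\mathbf P^b$ up to time $T$ depends only on $X_T$. So (R), with conditioning on times in $[s,T]$, remains valid under $\mathbf P^b$. Let $T\uparrow t$; the case $s=t$ then follows by continuity. The resulting identity says exactly that $Y^\circ$ is a bridge to $0$ in the reversed filtration.

Since $X+Y=2p+a$, increments along a partition of $[u,s]\subset(0,t)$ satisfy
$$p_i\,\Delta X+p_{i+1}\,\Delta Y=\Delta(p^2)+\tfrac14\big((\Delta Y)^2-(\Delta X)^2\big).$$
Both $X$ and $Y$ have quadratic variation $s-u$ on this interval. Summing and taking limits in probability gives
$$\int_u^sp\,dX-\int_{t-s}^{t-u}p^\circ\,dY^\circ=p_s^2-p_u^2 .$$
Combining this with (E), we get
$$p_u^2-p_s^2=2\int_{t-s}^{t-u}p^\circ\,dY^\circ+\int_u^s(1+gw)\,dv .$$
Let $s\uparrow t$. The functions $p$ and $w$ are symmetric in $(x,y)$, so this is (E) for the pair $(Y^\circ,X^\circ)$. For that pair the roles of $q$ and $r$ are exchanged.

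(c) If $\delta\ge2$, neither $X$ nor $Y^\circ$ vanishes on $[0,t)$, and there is nothing to prove.

Let $\delta<2$. At all rational times in $(0,t)$ we have $q,r>0$ a.s. By Lemma 1(c) for $(X,Y)$, no excursion of $p$ ends in $(0,t)$ at a zero of $Y$. As $Y_t>0$, the solution $X^\circ$ is proper. By Lemma 1(c) for $(Y^\circ,X^\circ)$, no excursion of $p$ begins in $(0,t)$ at a zero of $X$. As $X_0>0$, the solution $Y$ is proper.

The proofs of (b) and (c) apply equally under $\mathbf P$. ∎

## 6. Proofs of the theorems

### Proof of Theorem A

Propositions 3 and 4 give a proper solution with the stated laws, and Lemma 2 gives pathwise uniqueness. We show that $Y$ is a functional of $X$ by the Yamada–Watanabe argument.

Take two copies $Y,\tilde Y$ that are conditionally independent given $X$. Since $X$ is Markov in the joint filtration, the conditional law of $Y|_{[0,s]}$ given $X$ depends only on $X|_{[0,s]}$. The same then holds for $(Y,\tilde Y)|_{[0,s]}$. So $X$ is a Bessel process in the filtration of the triple. Both copies solve (E) there, since the stochastic integrals are limits of Riemann sums. Lemma 2 gives $Y=\tilde Y$. Hence $Y_s$ is a.s. a Borel function of $X|_{[0,s]}$.

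Choose such functions $f_s$ for $a=1$ and rational $s$. Equation (E) is covariant under Brownian scaling. For a path with $\phi_0=a>0$, we may therefore define
$$\mathcal Q_\delta\phi(a^2s)=a\,f_s\big(\phi(a^2\,\cdot)/a\big).$$
On $[0,t]$ we use only the times $a^2s<t$. Extend by continuity when this is possible, and put $\mathcal Q_\delta\phi=0$ otherwise. This gives one Borel map for all starting points. The statement for bridges follows from the equivalence of $\mathbf P^b$ and $\mathbf P$ on each $[0,s]$, $s<t$, and from Proposition 4(a). ∎

### Proof of Theorem B

**(1)** For $a=0$ we have $M_{0,b}=P_{0,b}$ and $\mathcal Q_\delta\rho=\rho$. For $a>0$, the law of $\mathcal Q_\delta\rho$ is given by Proposition 4(a). By Proposition 4(b,c), $\rho^\circ$ is a proper solution started at $b$ and driven by $(\mathcal Q_\delta\rho)^\circ$. It is unique by Lemma 2. The argument just used for Theorem A shows that it is a function of its driver. Thus $\rho$ is a.s. a function of $\mathcal Q_\delta\rho$, for every $(a,b)$.

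To choose this function jointly Borel, take refining finite partitions that generate the Borel sets of $C[0,t]$. The elementary conditional expectation of $\rho_s$ under $P_{a,b}$, given that $\mathcal Q_\delta\rho$ lies in the cell of $\psi$, is Borel in $(a,b,\psi)$; set it to zero on null cells. At $\psi=\mathcal Q_\delta\rho$ it converges a.s. to $\rho_s$, by martingale convergence. Taking limits at rational $s$ and extending by continuity, as above, defines $G$.

**(2)** By definition $M_{a,b}=M_{b,a}$. Let $\psi$ have this law. Since $\rho^\circ\sim P_{b,a}$, part (1) shows that both triples have the law of
$$(G_{a,b}\psi,\ \psi,\ G_{b,a}\psi).$$
Part (1) also shows that $G_{b,a}\psi$ runs from $b$ to $a$ and that $\mathcal Q_\delta G_{b,a}\psi=\psi$ a.s. The two almost sure identities follow.

**(3)** For $a,b>0$, the measure $M_{a,b}$ has density $k(a,b,\psi_t)/h_t(a,b)$ with respect to $P_0$ on $[0,t]$. So both sides equal
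$$\int k(a,b,\psi_t)\,k(c,d,\psi_t)\,F(G_{a,b}\psi,\psi,G_{c,d}\psi)\,P_0(d\psi).$$

**(4)** For $g=0$, Lemma 1(b) and the bound $q\ge a-X$ give
$$q_s=\max\{q_0,\ a-\min_{[0,s]}X\}.$$
With $q_0=0$ and $Y=X-a+2q$, this is $\mathcal Q$ in (1). Applied to the reversed pair, it gives
$$G_{a,b}\psi(s)=\psi_s+\max\Big\{b-\psi_t,\ a-2\min_{[s,t]}\psi\Big\}.$$
This formula also holds $M_{0,b}$-a.s. when $a=0$.

For a path $\phi$ from $a$ to $b$, the deterministic identity [H1, Proposition 2.1], applied to $a-\phi$, reads
$$\mathcal N\phi(s)=\mathcal Q\phi(s)+b-\min\Big\{2\min_{[s,t]}\mathcal Q\phi,\ \mathcal Q\phi(t)+b-a\Big\}.$$
The right side is $G_{b,a}\mathcal Q\phi(s)$. ∎

### Proof of Theorem C

By Theorem A, given $(Y_u)_{u\le s}$ with $Y_s=y$, the variable $q_s/a$ has the law of
$$\frac{a+y-\sqrt{a^2+y^2-2ay\Theta}}{2a}\ \xrightarrow[y\to\infty]{}\ \frac{1+\Theta}2\sim\mathrm{Beta}(\gamma,\gamma).\tag{9}$$

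**(1)** Let $\delta>2$. Then $Y_s\to\infty$. Also $\int_0^\infty\min(1,Y_s^{-3})\,ds<\infty$ a.s., because the Green measure of $P_0$ is a multiple of $y\,dy$.

When $Y>2a$, both $p=Y-q$ and $X=Y+a-2q$ are at least $Y/2$. By Lemma 1(a), $q$ then solves an equation $\dot q=\Phi(Y,q)$ with
$$|\Phi|+|\partial_q\Phi|\le CY^{-3}\qquad(0\le q\le a).$$
So $U=\lim q_s/a$ exists. By (9), it has law $\mathrm{Beta}(\gamma,\gamma)$ and is independent of $Y$.

By Gronwall's lemma applied from infinity, $(Y,U)$ determines $q$, and hence $X$, after the last time at which $Y\le2a$. Theorem B(1), integrated over the endpoint, shows that $(Y,X_n)$ determines $X|_{[0,n]}$ for every integer $n$. So $X\mapsto(Y,U)$ is injective on a Borel set of full measure. Its inverse $\Gamma_a$ is Borel by the Lusin–Souslin theorem.

**(2)** Let $\delta\le2$, and take copies $X,\tilde X$ that are conditionally independent given the whole path $Y$. By (R), the conditional law of $X|_{[s,\infty)}$ given $Y$ depends only on $Y|_{[s,\infty)}$. Hence (R) also holds when we condition on the future of the triple. The reversals of $X$ and $\tilde X$ from time $n$ are therefore proper solutions, driven by the same bridge in a common filtration.

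Fix $T>0$, and let $v$ minimize $Y$ on $[T,n]$. Lemma 1(b) for the reversed pair gives
$$a-Y_v\le r_v\le\max\{r_n,\ a-Y_v\},$$
and likewise for $\tilde r$. If $Y_v\le\min(q_n,\tilde q_n)$, then $r_v=\tilde r_v=a-Y_v$. Lemma 2 then gives $X=\tilde X$ on $[0,T]$.

The probability of this event tends to one as $n\to\infty$. Indeed, $\min_{[T,n]}Y\to0$ a.s. because $\delta\le2$. On the other hand $Y_n\to\infty$ in probability, so by (9) each of $q_n,\tilde q_n$ converges in law to a strictly positive variable. Hence $X=\tilde X$, and $X$ is a function of $Y$.

Finally, the law of $(Y,U)$ in case (1), and of $Y$ in case (2), does not depend on $a$. So both sides of (3) have the law of $(\Gamma_a,\Gamma_c,Y)$, with $\Gamma_a$ and $\Gamma_c$ evaluated at the same argument. ∎

## 7. Consequences and scope

**The earlier conditional identities.** For $\delta=3$ we have $k(a,b,y)=\mathbf 1_{I(a,b)}(y)/(2aby)$, where $I(a,b)=(|a-b|,a+b)$. Replace $F$ by $Y_tF$ in Theorem B(3). Whenever $I(a,b)$ and $I(c,d)$ overlap, the two triples then have the same law conditionally on $Y_t\in I(a,b)\cap I(c,d)$. The case $a+b=c+d$ gives [H1, Theorem 3.1], and the case $a=c$ contains the bridge theorem of [H2, §3].

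**Bessel processes.** Since $\mathcal N_\delta$ is a single Borel map, Theorem B(2) can be integrated over $b$. The identity therefore holds for the Bessel process on $[0,t]$, from any starting point and in any dimension $\delta>1$.

**The threshold $\delta=1$ cannot be lowered for transforms of this kind.** Hariya's transform and all the $\mathcal Q_\delta$ send $X\sim P_a$ to some $Y\sim P_0$ with $|X_s-a|\le Y_s$. For $0<\delta<1$ and $a>0$, no coupling has this property. Indeed, $(X_s-a)/\sqrt s$ converges in law to a standard Gaussian, so Fatou's lemma would give
$$1\le\liminf_{s\downarrow0}\frac{E(X_s-a)^2}{s}\le\liminf_{s\downarrow0}\frac{EY_s^2}{s}=\delta .$$

The boundary case $\delta=1$ is not treated here. For $\delta\neq3$ the maps are determined only almost surely, and I do not claim that $\mathcal N_\delta$ commutes pathwise with time reversal.
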